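\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\begin{document}
\title{Local control of Arnold diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a control term which creates an exact barrier to transport in analytic quasi-convex Hamiltonian systems with $L\geq3$ degrees of freedom. The barrier is a smooth invariant hypersurface. For a perturbation of size $\eps$, the control is {\em localized} and {\em exponentially small}, of size $\exp(-\eps^{-a})$ for any $a<1/(2(L-2))$. A forced pendulum coupled to rotors shows that this exponent is optimal.
\end{abstract}

\section{Introduction}

Slow chaotic drift limits the confinement of particles in storage rings and in magnetic traps. One would like to stop it by a modification of the system which is weak and which leaves most of phase space untouched. Here we determine how weak such a modification can be.

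We consider Hamiltonians $H=H_0+V$ with $L$ degrees of freedom, where $H_0$ is integrable and $V$ has size $\eps$. Chandre, Ciraolo, Lima and Vittot~\cite{local,vitt} found an explicit localized control term of order $\eps^2$ which creates an invariant torus. For $L=2$ this torus divides the energy surface and blocks transport. For $L\geq3$ it divides nothing. Trajectories can go around it along the web of resonances, even when $\eps$ is far below the threshold given by the overlap criterion~\cite{chir}. This is Arnold diffusion~\cite{arnold}. To stop it, a control has to create an invariant {\em hypersurface}, and this hypersurface has to cross the web.

Later work produced barriers for the ${\bf E}\times{\bf B}$ drift~\cite{tronko} and control terms of higher order near elliptic points of maps~\cite{sgc}. The closest result that we know is due to Bambusi and Langella~\cite{bl}. For $H_0=|A|^2/2$, smooth $V$ and any $M$, they conjugate $H$ globally, up to $O(\eps^M)$, to a Hamiltonian whose actions are confined forever. Their remainder can be read as a control of arbitrary polynomial order, acting on all of phase space.

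Without control, the actions of an analytic quasi-convex system are confined for times $\exp(\eps^{-a})$~\cite{nekh,lochak,poschel}. Zhang and Zhang~\cite{zz}, improving on Ref.~\cite{bm}, obtained every $a<1/(2(L-2))$, and Yu and Li~\cite{yuli} recently found the optimal exponent at the classical confinement radius. The value $1/(2(L-2))$ is reached by the drifting orbits of Bessi~\cite{bessi} and Zhang~\cite{zhang}. These results do not determine the cost of a barrier. The stability proofs use different coordinates near different resonances, so their remainders do not define a single control term. In the other direction, a drifting orbit may be so unstable that an extremely weak control deflects it.

In this article we create exact barriers, for every $L\geq3$, with a localized and exponentially small control term. We then exhibit a system for which no control with a better exponent can stop the drift.

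\section{Statement of the control theory}

Let $D\subset\R^L$ be a closed ball, $L\geq3$, $\T=\R/2\pi\Z$, and
$$
H(A,\theta)=H_0(A)+V(A,\theta),\qquad (A,\theta)\in D\times\T^L .
$$
We assume that $H_0$ and $V$ are real analytic on the complex $\sigma$-neighborhood of $D\times\T^L$, and that $|V|\leq\eps$ there. We also assume that $H_0$ is {\em quasi-convex} on $D$: the frequency $\omega=\nabla H_0$ does not vanish, and the Hessian of $H_0$ is positive definite on $\omega^\perp$. This includes time-periodic perturbations of convex systems, written in the extended phase space. There is no Diophantine condition.

\medskip\noindent{\bf Theorem 1.} {\em Let $0<a<1/(2(L-2))$. There is $b>0$ with the following property. For any integers $r,\nu\geq1$, there is $\eps_0=\eps_0(H_0,D,\sigma,a,r,\nu)$ such that for $\eps<\eps_0$ there is a smooth function $f$ satisfying (i) and (ii).

(i) One has $\|f\|_{C^r}\leq\exp(-\eps^{-a})$, and every trajectory of $H+f$ which starts in $D\times\T^L$ satisfies $|A(t)-A(0)|\leq\eps^b$ for all $t\in\R$.

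(ii) Let $X\subset D$ be compact and non-empty. There are a smooth function $\Omega$ and a compact region $\cU$ with smooth boundary such that
$$
X\times\T^L\subset\cU\subset\{{\rm dist}(A,X)\leq\eps^b\},
$$
and $\cU$ is invariant for the controlled Hamiltonian
\begin{equation}
H_c=H_0+V+f\,\Omega .
\end{equation}
Moreover $\|f\Omega\|_{C^r}\leq\exp(-\eps^{-a})$. The support of $\Omega$ does not meet $X\times\T^L$, and its volume is at most $\eps^\nu$.}
\medskip

The barrier is the hypersurface $\partial\cU$. No trajectory crosses it, and the equations of motion are unchanged outside the support of $\Omega$.

For the converse, write $A=(p,E)\in\R^{L-1}\times\R$ and $\theta=(x,t)$.

\medskip\noindent{\bf Theorem 2.} {\em Let $H_0=E+|p|^2/2$ and $D=\{|A|\leq2\}$. There are $\sigma,C>0$ such that, for every small $\eps$, some $V(p,x,t)$ as above has the following property. For every smooth $f$ with
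$$
\sup|f|\leq\exp\left(-C\eps^{-1/(2(L-2))}\right),
$$
the Hamiltonian $H+f$ has a trajectory going from $|A|<1/4$ to $|A|=3/4$.}
\medskip

For this $H_0$ and this $\sigma$, consider the controls which confine the region $|A|\leq1/4$ inside $|A|<3/4$. Let ${\mathcal C}(\eps)$ be the infimum of their norms, taken for the worst perturbation $V$. The two theorems give
\begin{equation}
\lim_{\eps\to0}\frac{\log\log(1/{\mathcal C}(\eps))}{\log(1/\eps)}=\frac1{2(L-2)} .
\end{equation}
This holds in the uniform norm and in every $C^r$ norm, whether or not the control is required to be localized.

{\em Remark:} The formula of Refs.~\cite{local,vitt} needs no convexity, makes sense for large $\eps$, and gives an $f$ which depends only on the angles. Theorem 1 is a result for small $\eps$, and our $f$ depends also on the actions. Some hypothesis on $H_0$ is necessary: we show at the end of Sec.~\ref{sec:appl} that an indefinite $H_0$ may require a control of order at least $\eps^2$. We do not prove Theorem 1 at the endpoint $a=1/(2(L-2))$.

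\section{Construction of the control term}
\label{sec:control}

We build a global normal form with cut-offs in the actions, as in Ref.~\cite{bl}. As in Ref.~\cite{zz}, we first reduce the perturbation away from the resonances of low order. The new point is a recursion which gives an exponentially small error in a single system of coordinates, without loss in the exponent.

\subsection{Notations}

The constants $C,c>0$ are independent of $\eps$, of $V$ and of the point considered, and $\eps$ is always small enough. We call a function or a map {\em tame} if each of its derivatives of fixed order is bounded by a fixed power of $1/\eps$.

Theorem 1 will follow from the construction of a small $f$ and of suitable tame first integrals of $H+f$. For this we may assume that $H_0$ has a positive definite Hessian. Indeed, for a large constant $C_0$, the function $\ee^{C_0H_0}$ has this property and $\ee^{C_0H}=\ee^{C_0H_0}+O(\eps)$. If $\tilde f$ is a control term for $\ee^{C_0H}$, then $f=C_0^{-1}\log(1+\tilde f\ee^{-C_0H})$ satisfies the same bounds, and $H+f$ has the same first integrals as $\ee^{C_0H}+\tilde f$.

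Fix $a'$ with $a<a'<1/(2(L-2))$. For $\delta>0$ put
\begin{equation}
\label{eq:K}
\lambda=\lfloor\eps^{-\delta}\rfloor,\qquad K=\left(\eps^{-1/2}\lambda^{-L-8}\right)^{1/(L-2)} .
\end{equation}
We fix $\delta$ small and $s>1$ close to $1$, so that $K\geq\lambda^2$ and $K^{1/s}\geq\eps^{-a'}$. Note that $K\leq\eps^{-1/2}$. We use the scales
$$
\rho_0=\lambda^2\sqrt\eps,\qquad\rho_1=\lambda\sqrt\eps,\qquad\rho_2=\eps^L,\qquad\alpha=\lambda^{L+1}\rho_0 .
$$
Let $\psi:\R\to[0,1]$ be an even function of Gevrey class $s$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put $\chi=1-\psi$. We multiply $V$ by a Gevrey function of $A$ which equals $1$ near $D$ and is supported in a slightly larger ball. This does not change $H$ near $D\times\T^L$, and all the flows below are then the identity outside the larger ball.

Let $F=\sum_kF_k(A)\ee^{ik\cdot\theta}$ and $\langle k\rangle=\max(1,|k|)$. {\em At a given point} $A$, and for a scale $\rho\leq1$, we define
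$$
|F|_j=\sum_{k\in\Z^L}\max_{|\beta|\leq j}\ \langle k\rangle^{j-|\beta|}\rho^{|\beta|}|\partial^\beta F_k(A)|,
\qquad
\|F\|_n=\max_{j\leq n}\frac{|F|_j}{R^j\,j!^s},
$$
where $R\geq1$ is a constant. We write $F=O_\rho(\eta)$ on a set if, for some constant $R$, one has $\|F\|_n\leq R\eta$ for all $n$ at all its points. Equivalently, $F/\eta$ has uniform Gevrey bounds in the variables $(A/\rho,\theta)$.

The Poisson bracket is $\{F,G\}=\partial_AF\cdot\partial_\theta G-\partial_\theta F\cdot\partial_AG$.

\medskip\noindent{\bf Lemma 1.} {\em There is $C=C(L,s,R)$ such that
\begin{equation}
\label{eq:bracket}
\|\{F,G\}\|_{n-1}\leq C\rho^{-1}n^s\|F\|_n\|G\|_n .
\end{equation}
If $\rho^{|\beta|}|\partial^\beta\vartheta_k(A)|\leq\vartheta R^{|\beta|}|\beta|!^s$ for all $k$ and $\beta$, then $\|\sum_k\vartheta_kF_k\ee^{ik\cdot\theta}\|_n\leq C\vartheta\|F\|_n$.}
\medskip

{\em Proof:} The Leibniz rule, the inequality $\langle k+l\rangle\leq\langle k\rangle+\langle l\rangle$ and Vandermonde's identity give $|FG|_j\leq\sum_i\binom ji|F|_i|G|_{j-i}$. Also $|\partial_\theta F|_i\leq|F|_{i+1}$ and $|\partial_AF|_i\leq\rho^{-1}|F|_{i+1}$. Hence, for $j<n$,
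$$
\frac{|\{F,G\}|_j}{R^jj!^s}\leq\frac{2LR^2}{\rho}\|F\|_n\|G\|_n\sum_{i=0}^j\binom ji^{1-s}(i+1)^s(j-i+1)^s .
$$
Since $\binom ji\geq2^{\min(i,j-i)}$ and $s>1$, the sum is at most $C(j+1)^s$. The second statement follows in the same way from $\sum_i\binom ji^{1-s}\leq C$. \hfill$\Box$

\medskip
The bracket contains two derivatives, but only one factor $n^s$ appears in Eq.~(\ref{eq:bracket}). This is what preserves the exponent.

\subsection{A formula for the control term}

Consider a Hamiltonian $h(A)+U(A,\theta)$ and an order of truncation $K'$. Let $\psi_k(A)=\psi_{-k}(A)$, $|k|\leq K'$, be real functions which vanish near $\{k\cdot\nabla h=0\}$. Let $\Pi$ be the projection on the modes $|k|\leq K'$, and
$$
\Gamma F=\sum_{|k|\leq K'}\frac{\psi_kF_k}{ik\cdot\nabla h}\,\ee^{ik\cdot\theta},\qquad
\cR F=\sum_{|k|\leq K'}(1-\psi_k)F_k\,\ee^{ik\cdot\theta} .
$$
Then $\{h,\Gamma F\}=\Pi F-\cR F$. Following the path method of Moser and Deprit, we introduce a parameter $\mu\in[0,1]$. We set $w^0=U$ and
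\begin{equation}
\label{eq:rec}
P^i_\mu=(1-\mu)U+\int_0^\mu\cR w^i_{\mu'}\,d\mu',\qquad w^{i+1}_\mu=U+\{\Gamma w^i_\mu,P^i_\mu\} .
\end{equation}
We stop at $i=N$ and put $e=\Pi w^N-w^{N+1}$ and $g=\int_0^1\cR w^N_\mu\,d\mu$. Then
$$
\partial_\mu(h+P^N)-\{\Gamma w^N,h+P^N\}=-U+\Pi w^N-(w^{N+1}-U)=e .
$$
Let $\Psi_\mu$ be the flow of the Hamiltonian $-\Gamma w^N_\mu$, with $\mu$ as time. The derivative of $(h+P^N_\mu)\circ\Psi_\mu$ is $e_\mu\circ\Psi_\mu$. Therefore
\begin{equation}
\label{eq:control}
h+U+\int_0^1e_\mu\circ\Psi_\mu\,d\mu=(h+g)\circ\Psi_1 .
\end{equation}
To estimate $e$ we use
\begin{equation}
\label{eq:diff}
w^{i+2}-w^{i+1}=\{\Gamma(w^{i+1}-w^i),P^{i+1}\}+\{\Gamma w^i,P^{i+1}-P^i\} .
\end{equation}
The recursion is local in $A$, so it can be estimated with different scales at different points. All norms below include a supremum over $\mu$.

\subsection{First step: resonances of low order}

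Let
$$
d(A)=\min_{0<|l|\leq\lambda}|l\cdot\omega(A)|,\qquad l\in\Z^L .
$$
We apply Eq.~(\ref{eq:control}) to $H_0+V$ with $K'=\lambda$, $\psi_0=0$, and
$$
\psi_k=\prod_{0<|l|\leq\lambda}\psi(l\cdot\omega/\alpha)\qquad(k\neq0).
$$
There are at most $(3\lambda)^L$ factors. Each is bounded by $1$ and is $O_{\alpha/\lambda}(1)$. By the Leibniz rule, $\psi_k=O_{\rho_0}(1)$. Replacing $\psi(y)$ by $\psi(y)/y$ in the factor $l=k$, we also get $\psi_k/(k\cdot\omega)=O_{\rho_0}(1/\alpha)$.

We take for $N$ a fixed integer larger than $3L/\delta$. By Lemma 1 and Eq.~(\ref{eq:diff}), $w^i=O_{\rho_0}(\eps)$, and each iteration gains a factor $\eps/(\alpha\rho_0)\leq1/\lambda$ in $w^{i+1}-w^i$. Moreover $|(1-\Pi)F|_j\leq\lambda^{-N}|F|_{j+N}$. Hence $e=O_{\rho_0}(\eps^{3L})$ and $g=O_{\rho_0}(\eps)$. Where $d>2\alpha$, the function $g$ equals its mean $g_0(A)$.

The vector field of $\Gamma w^N$ has uniform Gevrey bounds in $(A/\rho_0,\theta)$, because $\eps/\alpha\leq\rho_0$. We use a standard fact (see Ref.~\cite{komatsu} and the appendix of Ref.~\cite{ms}): if a time-dependent vector field and a function have uniform Gevrey bounds, so does the composition of the function with the flow up to time $1$, or with its inverse. Thus Eq.~(\ref{eq:control}) gives a canonical transformation $\Phi_1=\Psi_1$ such that
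$$
H=(h+U)\circ\Phi_1,\qquad h=H_0+g_0,
$$
\begin{equation}
\label{eq:U}
U=O_{\rho_0}(\eps)\ \mbox{ everywhere},\qquad U=O_{\rho_0}(\eps^{3L})\ \mbox{ where } d>2\alpha .
\end{equation}
The map $\Phi_1$ is tame and moves the actions by at most $C\eps/\alpha\leq\sqrt\eps$.

From now on $h$ and $U$ denote these functions, and $\tilde\omega=\nabla h$. We have $|\tilde\omega-\omega|\leq\sqrt\eps$ and $h''-H_0''=O_{\rho_0}(\lambda^{-4})$. In particular $m\leq h''\leq M$ for some constants $0<m\leq1\leq M$.

\subsection{Second step: resonances up to order $K$}

Let $\kappa=\prod_{0<|l|\leq\lambda}\psi(l\cdot\omega/3\alpha)$. This function is $O_{\rho_0}(1)$, vanishes where $d\leq3\alpha$, and equals $1$ where $d\geq6\alpha$. We apply Eq.~(\ref{eq:control}) to $h+U$ with $K'=K$ and
$$
\psi_k=\kappa\,\psi\!\left(\frac{k\cdot\tilde\omega}{K\rho_2}\right)+(1-\kappa)\,\psi\!\left(\frac{k\cdot\tilde\omega}{K\rho_1}\right).
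$$
At a point where $d<3\alpha$ we take $(\rho,\eta)=(\rho_1,\eps)$. At any other point we take $(\rho,\eta)=(\rho_2,\eps^{3L})$. In both cases $U=O_\rho(\eta)$ by Eq.~(\ref{eq:U}), and $\eta/\rho^2\leq\lambda^{-2}$.

Since $|k|\leq K$ and $h''=O_{\rho_0}(1)$, we have $\psi_k=O_\rho(1)$ and $\psi_k/(k\cdot\tilde\omega)=O_\rho(1/K\rho)$. We fix $R$ large enough for these bounds, and let $N$ be the largest integer such that $2R(3N)^s\leq K$. For $n\leq3N$, Lemma 1 gives
$$
\|\cR F\|_n\leq C\|F\|_n,\qquad\|\{\Gamma F,G\}\|_{n-1}\leq C\rho^{-2}\|F\|_n\|G\|_n .
$$
As $\eta/\rho^2$ is small, an induction on Eqs.~(\ref{eq:rec}) and (\ref{eq:diff}) yields, for $i\leq N$,
$$
\|w^i\|_{3N-i}\leq2R\eta,\qquad\|w^{i+1}-w^i\|_{3N-i-1}\leq2^{-i}R\eta .
$$
For $j\leq N$ we also have
$$
|(1-\Pi)w^N|_j\leq K^{-N}|w^N|_{N+j}\leq2R\eta\,K^{-N}\left(R(2N)^s\right)^{N+j}\leq2R\eta\,K^j2^{-N}.
$$
Hence $2^Ne$ is tame, and $N\geq cK^{1/s}\geq c\eps^{-a'}$.

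For fixed $j$ we have $|\Gamma w^N|_j\leq C_j\eta/(K\rho)$. In both regions this shows that the vector field of $\Gamma w^N$ is tame, and that its Jacobian matrix in the variables $(A/\rho_1,\theta)$ is bounded. By Gronwall's inequality, applied to the successive derivatives of the flow, $\Psi_\mu$ is tame. It moves the actions by at most $\sqrt\eps$.

We now set $\Phi=\Psi_1\circ\Phi_1$, and define the control term by
\begin{equation}
\label{eq:f}
f=\int_0^1\left(\Pi w^N_\mu-w^{N+1}_\mu\right)\circ\Psi_\mu\circ\Phi_1\,d\mu .
\end{equation}
We have proved the following.

\medskip\noindent{\bf Proposition.} {\em One has $H+f=Z\circ\Phi$ with $Z=h+g$. The functions $Z$ and $\exp(c\eps^{-a'})f$ are tame. The map $\Phi$ is canonical, tame, and moves the actions by at most $2\sqrt\eps$. The function $g$ has only modes $|k|\leq K$, and
\begin{align}
&|g|\leq C\eps, && g_k(A)\neq0\ \Rightarrow\ |k\cdot\tilde\omega(A)|\leq2K\rho_1 && \mbox{everywhere},\label{eq:N1}\\
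&|g|\leq C\eps^{3L}, && g_k(A)\neq0\ \Rightarrow\ |k\cdot\tilde\omega(A)|\leq2K\rho_2 && \mbox{where } d(A)\geq6\alpha .\label{eq:N2}
\end{align}}

\section{Localization of the control term}

To localize $f$ we need a smooth first integral of $Z$. We assemble it from first integrals with small support, attached to periodic frequencies. They are exact versions of the approximate integrals of Lochak~\cite{lochak}. They are available far from the resonances of low order, and also near double resonances, whose role was recognized in Ref.~\cite{zz}. We then choose a closed surface which stays in these two regions.

\subsection{Local first integrals}

We use the following form of Dirichlet's theorem. Let $\Lambda\subset\R^L$ be a rational subspace of dimension $n\geq1$, and let $\Delta$ be the covolume of $\Lambda\cap\Z^L$ in $\Lambda$. Let $\xi\in\Lambda$ with $c\leq|\xi|\leq C$, and let $0<\eta<1/2$. Then there are $u\in\Z^L$ and $T\in\R$ such that
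\begin{equation}
\label{eq:dir}
|T\xi-u|\leq\eta,\qquad c\leq T\leq C\Delta\,\eta^{1-n}.
\end{equation}
Indeed, by Minkowski's theorem, the cylinder in $\Lambda$ with axis $\xi$, radius $\eta$ and half-length $C\Delta\eta^{1-n}$ contains a non-zero integer vector. Its axial component has length at least $1/2$.

\medskip\noindent{\bf Lemma 2.} {\em Let $A$ be within $C/\lambda$ of $D$. Assume that either

(a) $d(A)\geq7\alpha$, or

(b) there are independent $k,k'\in\Z^L$, of length at most $C\lambda$, with $|k\cdot\omega(A)|,|k'\cdot\omega(A)|\leq C\lambda\alpha$.

\noindent Then $Z$ has a tame first integral $G_A(A',\theta)\in[0,1]$, equal to $1$ for $|A'-A|\leq\eps^L$ and to $0$ for $|A'-A|\geq1/\lambda$.}
\medskip

{\em Proof:} Put $C_2=1+9M/(2m^2)$. Choose $C_1$ with $mC_1^2/8>2C_2+1$, and then $c_0<1/(2MC_1)$. We first find $u\in\Z^L$ and $T$ such that
\begin{equation}
\label{eq:approx}
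|T\tilde\omega(A)-u|\leq2c_0/K,\qquad c\leq T\leq CK^{L-1}.
\end{equation}
In case (a), this is Eq.~(\ref{eq:dir}) with $\Lambda=\R^L$ and $\eta=c_0/K$.

In case (b), let $\Lambda=\{k,k'\}^\perp$. Its dimension is $L-2$, and $\Delta\leq|k||k'|\leq C\lambda^2$. The Gram determinant of $k,k'$ is at least $1$. Hence $\tilde\omega(A)$ is within $C\lambda^2\alpha=C\lambda^{L+5}\sqrt\eps$ of its projection $\xi$ on $\Lambda$. Equation~(\ref{eq:dir}) with $\eta=c_0/K$ gives $T\leq C\lambda^2K^{L-3}$. By Eq.~(\ref{eq:K}), we get $T|\tilde\omega(A)-\xi|\leq C/(\lambda K)$, which proves Eq.~(\ref{eq:approx}). In this case we also get $TK\rho_1\leq1/4$.

Let $\varrho=c_0/(KT)$, so that $c\eps^{L/2}\leq\varrho\leq C/K$. There is a point $A_*$ with $\tilde\omega(A_*)=u/T$ and $|A_*-A|\leq2\varrho/m$. Let $B_*$ be the ball of center $A_*$ and radius $C_1\varrho$. We claim that for $A'\in B_*$,
\begin{equation}
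\label{eq:claim}
|g|\leq\varrho^2,\qquad g_l(A')\neq0\ \Rightarrow\ |l\cdot\tilde\omega(A')|\leq1/(2T).
\end{equation}
If $TK\rho_1\leq1/4$, then $\varrho\geq4c_0\lambda\sqrt\eps$, and the claim follows from Eq.~(\ref{eq:N1}). Otherwise we are in case (a), and $\varrho<4c_0\rho_1$. Then $d\geq7\alpha-C\lambda\rho_1\geq6\alpha$ on $B_*$. The claim now follows from Eq.~(\ref{eq:N2}), since $\varrho^2\geq c\eps^L$ and $TK\rho_2\leq C\eps^{L/2}$.

If $g_l(A')\neq0$ with $A'\in B_*$, then
$$
|l\cdot u|\leq T|l\cdot\tilde\omega(A')|+TKMC_1\varrho\leq\tfrac12+MC_1c_0<1 .
$$
Since $l\cdot u$ is an integer, it vanishes. Thus $Z$ commutes with $u\cdot A'$ on $B_*\times\T^L$, and
$$
Q=Z(A',\theta)-h(A_*)-\frac uT\cdot(A'-A_*)
$$
is a first integral there. By convexity and Eq.~(\ref{eq:claim}),
$$
\tfrac m2|A'-A_*|^2-\varrho^2\leq Q\leq\tfrac M2|A'-A_*|^2+\varrho^2 .
$$
Hence $|Q|\leq C_2\varrho^2$ for $|A'-A|\leq\varrho$, while $Q>2C_2\varrho^2$ for $C_1\varrho/2\leq|A'-A_*|\leq C_1\varrho$. The function $G_A=\chi(Q/C_2\varrho^2)$, extended by zero outside $B_*\times\T^L$, has the required properties. \hfill$\Box$

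\subsection{Construction of the barrier}

\noindent{\bf Lemma 3.} {\em For each $A_0\in D$, the Hamiltonian $Z$ has a tame first integral $F_{A_0}\in[0,1]$, equal to $1$ for $|A-A_0|\leq c/\lambda$ and to $0$ for $|A-A_0|\geq C/\lambda$.}
\medskip

{\em Proof:} Number the coordinates so that $\omega_L(A_0)$ is a component of largest modulus, and put $y_i=\omega_i/\omega_L$ for $i<L$. The map $A\mapsto(y,H_0)$ has an invertible differential. Indeed, if $v$ is in its kernel, then $H_0''v$ is parallel to $\omega$ and $\omega\cdot v=0$, so that $v\cdot H_0''v=0$ and $v=0$. This map is therefore bi-Lipschitz on a ball $B_0$ centered at $A_0$, on which $|\omega_L|\geq c_1$. The radius and the constants are uniform in $A_0$.

Let $\tau=7\alpha/c_1$, so that $\lambda\tau\to0$ with $\eps$. Choose integers $n_i$ with $|\lambda y_i(A_0)-n_i|\leq1/2$, and define
$$
\cB=\{A\in B_0:\ |\lambda(y_i-\tau)-n_i|<1\mbox{ for all }i<L\},\qquad
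\Sigma=\partial\cB\cap\{|H_0-H_0(A_0)|\leq3/\lambda\}.
$$
The faces of the box $\cB$ are resonant surfaces shifted by $\tau$. The set $\Sigma$ lies within $C/\lambda$ of $A_0$, hence in the interior of $B_0$.

Lemma 2 applies at every $A\in\Sigma$. To see this, note that $y_i(A)=\tau+(n_i\pm1)/\lambda$ for some $i$. Let $k$ be the integer vector with $k_i=\lambda$, $k_L=-(n_i\pm1)$ and no other non-zero component. Then $k\cdot\omega(A)=\lambda\tau\omega_L(A)$. Any non-zero integer vector $l$ parallel to $k$ equals $(l_i/\lambda)k$, so $|l\cdot\omega(A)|\geq7\alpha$. Therefore, if (a) fails, it fails because of a vector $k'$ independent of $k$, and (b) holds.

Let $G$ be the sum of the $G_A$ over a maximal $\eps^L$-separated subset of $\Sigma$. The number of terms is polynomial in $1/\eps$. So $G$ is a tame first integral, and $G\geq1$ on $\Sigma\times\T^L$. Define
$$
F_{A_0}=\chi\big(\lambda(Z-H_0(A_0))\big)\times
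\begin{cases}1&\mbox{if }A\in\cB,\\ \psi(4G)&\mbox{if }A\notin\cB.\end{cases}
$$
Near $\Sigma\times\T^L$, the two expressions for the second factor coincide. Near the other points of $\partial\cB\times\T^L$, the first factor vanishes, because $|Z-H_0|\leq C\eps$. So $F_{A_0}$ is smooth, and it is locally a function of the first integrals $Z$ and $G$. Its values near $A_0$ and far from $A_0$ follow from the bi-Lipschitz property. \hfill$\Box$

\medskip
{\em Proof of Theorem 1:} Take $b=\delta/2$. Since $\sqrt\eps\ll1/\lambda$, the functions $F_{A_0}\circ\Phi$ are tame first integrals of $H+f$ with the properties stated in Lemma 3, for other constants $c$ and $C$. Choosing $A_0=A(0)$ gives the confinement in (i). The bound on $f$ follows from the Proposition, as $a'>a$.

For (ii), let $F=\psi(2\sum F_{A_0}\circ\Phi)$, where $A_0$ runs over a maximal $c/\lambda$-separated subset of $X$. This is a tame first integral of $H+f$. It equals $1$ on $X\times\T^L$ and vanishes for ${\rm dist}(A,X)\geq\eps^b$.

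Divide $(0,1)$ into $\lceil\eps^{-\nu-1}\rceil$ open intervals of equal length $6\ell$. Their preimages under $F$ are disjoint and lie in a fixed bounded set. Hence one interval, with midpoint $F_0$, has a preimage of volume at most $\eps^\nu$. We choose
\begin{equation}
\Omega=\chi\big((F-F_0)/\ell\big).
\end{equation}
Its support lies in that preimage. Since $\Omega$ is tame, $\|f\Omega\|_{C^r}\leq\exp(-\eps^{-a})$.

By Sard's theorem, $F$ has a regular value $F_1$ with $|F_1-F_0|<\ell$. Put $\cU=\{F\geq F_1\}$. In a neighborhood of $\partial\cU$ we have $H_c=H+f$, so the vector field of $H_c$ is tangent to $\partial\cU$. Therefore $\cU$ is invariant. \hfill$\Box$

\section{Application to a forced pendulum coupled to rotors}
\label{sec:appl}

We now prove Theorem 2. The notations of this section are independent of those of the last two.

We make a whole ball of initial conditions drift, and then apply the energy--capacity inequality. The drift is produced by synchronized kicks, following the idea of Herman developed by Marco and Sauzin~\cite{ms} (see Ref.~\cite{lm} for analytic systems). As in Ref.~\cite{lms}, the pendulum has a degenerate equilibrium, which keeps the linearized motion under control. The use of symplectic rigidity to obtain instabilities which survive $C^0$-small perturbations appears in Ref.~\cite{ep}.

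Let $S(x)=\sin^2(x/2)$, and let $\phi^t$ be the flow of
$$
H_1(p,x)=\tfrac12|p|^2-\eps S(x_1)^2,\qquad(p,x)\in\R^{L-1}\times\T^{L-1}.
$$
The parameters are
$$
n=\lceil\eps^{-1/(2(L-2))}\rceil,\qquad P=n^{L-3},\qquad N=C_3n,\qquad\gamma=\ee^{-130},
$$
where the integer constant $C_3$ is fixed below. Let $q$ be a multiple of $P$ in $[\ee^{3N},2\ee^{3N}]$.

\subsection{The reference motion}

For $3\leq j\leq L-1$, we take $p_j=n^{2-j}$ and $x_j(t)=p_jt$. For the pendulum, we take the rotation with $x_1(0)=\pi$, speed $v=\dot x_1>0$ and period $2\pi q$. Its energy $\eta>0$ is determined by
$$
2\pi q=\int_{-\pi}^{\pi}\frac{dx}{\sqrt{2(\eta+\eps S(x)^2)}} .
$$
Dropping $\eps S^2$ gives $\eta\leq1/(2q^2)\leq\eps$. Keeping only $|x|\leq(\eta/\eps)^{1/4}$ gives $2\pi q\geq(\eta\eps)^{-1/4}$, so $\eta\geq q^{-4}$. Thus
$$
q^{-2}\leq v\leq2\sqrt\eps,\qquad v\geq\sqrt\eps\,S(x_1).
$$

The variational equation of the pendulum has the solutions $v$ and $v\int_{t_0}^tv^{-2}$, with Wronskian $1$. Their fundamental matrix is $O(q^2)$ at $t=t_0$, and $O(q^6)$ for $|t-t_0|\leq2\pi q^2$. The other degrees of freedom are free rotors. Hence, from any point of this motion and for any $(p_2,x_2)$,
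\begin{equation}
\label{eq:lin}
\|D\phi^t\|\leq Cq^8\qquad\mbox{for }|t|\leq2\pi q^2 .
\end{equation}

\subsection{The kicks}

For $1\leq l\leq q/(2P)$, put $S_l=S(x_1(2\pi Pl))$. This sequence is decreasing. Let $J$ be the number of its terms which are at least $\gamma$. Since $P\sqrt\eps\geq1/n$, for $l\leq J$ we have
$$
\pi\geq x_1(2\pi Pl)-\pi\geq2\pi\gamma l/n .
$$
Therefore $J\leq n/(2\gamma)$ and $1-S_l\geq(2\gamma l/n)^2$. It follows that
$$
\prod_{l\leq J}(1-S_l)^{-1}\leq\left(\frac{(n/2\gamma)^J}{J!}\right)^2\leq\ee^{n/\gamma}.
$$
Define the trigonometric polynomial
$$
g(x)=S(x_1)^N\ \prod_{l=1}^J\left(\frac{S(x_1)-S_l}{1-S_l}\right)^3\ \prod_{j=3}^{L-1}\left(\frac{\sin(nx_j/2)}{n\sin(x_j/2)}\right)^4 .
$$
On the strip $|{\rm Im}\,x_j|\leq1$, the two products together are bounded by $\ee^{Cn}$, where $C$ depends only on $\gamma$ and $L$. We fix $C_3\geq4C$. Since $|S|\leq\ee^{1/4}$ on this strip, the function
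$$
W(x)=-q^{-1}g(x)\sin x_2
$$
satisfies $|W|\leq\ee^{-2N}$ there.

We evaluate $g$ on the reference motion at the times $2\pi m$, $m\in\Z$.
\begin{itemize}
\item If $q$ divides $m$, then $x_1=\pi$ and $x_j=0$ for $j\geq3$. So $g=1$ and $\nabla g=0$.
\item If $P$ does not divide $m$, let $j\geq3$ be the first index such that $n^{j-2}$ does not divide $m$. Then $x_j$ is a non-zero multiple of $2\pi/n$ in $\T$, and $g$ vanishes to order $4$.
\item Otherwise $S(x_1)=S_l$ for some $l$, by the periodicity and the symmetry of the pendulum. If $l\leq J$, then $g$ vanishes to order $3$. If $l>J$, then $S(x_1)<\gamma$, and the derivatives of $g$ of order at most $2$ are bounded by $CN^2\gamma^{N-2}\ee^{N/4}\leq\gamma^{N/2}$.
\end{itemize}

Consider the map
$$
\Theta(p,x)=\phi^{2\pi}(p-\nabla W(x),x).
$$
For $0\leq m\leq q^2$, let $z_m$ be the reference motion at time $2\pi m$, completed by
$$
p_2^{(m)}=\lceil m/q\rceil/q,\qquad x_2^{(0)}=0,\qquad x_2^{(m+1)}=x_2^{(m)}+2\pi p_2^{(m+1)} .
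$$
When $q$ divides $m$, we have $x_2^{(m)}=0$ in $\T$. The kick then adds exactly $1/q$ to $p_2$, leaves the other momenta unchanged, and the Hessian of $W$ vanishes. At all other times, the gradient and the Hessian of $W$ are $O(\gamma^{N/2})$. Put $\Delta=q^{-21}$, so that $\gamma^{N/2}=o(\Delta)$, and $M_m=D\phi^{2\pi}(z_m)$. Then
$$
|\Theta(z_m)-z_{m+1}|+\|D\Theta(z_m)-M_m\|\leq\Delta .
$$

Let $(y_m)$ be any sequence with $|y_0-z_0|\leq\Delta$ and $|y_{m+1}-\Theta(y_m)|\leq\Delta$. We claim that
\begin{equation}
\label{eq:shadow}
|y_m-z_m|\leq Cq^{-11}\qquad(0\leq m\leq q^2).
\end{equation}
The second derivatives of $\Theta$ are bounded. So $u_m=y_m-z_m$ satisfies
$$
|u_{m+1}-M_mu_m|\leq2\Delta+\Delta|u_m|+C|u_m|^2 .
$$
The right side is at most $3\Delta$ as long as Eq.~(\ref{eq:shadow}) holds. By Eq.~(\ref{eq:lin}), products of consecutive matrices $M_m$ have norm at most $Cq^8$. Summing at most $q^2$ errors gives $|u_{m+1}|\leq Cq^{10}\Delta$, which closes the induction.

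\subsection{The analytic forcing}

An approximate version of the suspension of Ref.~\cite{kp} is enough for us. Let $\zeta(t)=c_NS(t)^N$, normalized by $\int_0^{2\pi}\zeta=1$, so that $c_N\leq N$. For $0\leq t\leq2\pi$ put
$$
G^\sharp(z,t)=\zeta(t)\,W(\phi^{-t}z).
$$
The flow of $H_1+G^\sharp$ from $t=0$ to $t=2\pi$ is exactly $\Theta$. Since $\zeta$ vanishes to order $2N$ at $t=0$, the periodic extension of $G^\sharp$ is of class $C^N$.

The function $W(\phi^{-t}z)$ is holomorphic and bounded by $\ee^{-2N}$ on the complex $\sigma_0$-neighborhood of $\{|p|\leq3\}\times\T^{L-1}\times[0,2\pi]$, for some fixed $\sigma_0<1$. We use Cauchy's inequality for this factor and Bernstein's inequality $|\zeta^{(i)}|\leq N^{i+1}$ for the other one. They give $|\partial_t^NG^\sharp|\leq(C_4N)^N$, with $C_4=2/\sigma_0$. The Fourier coefficients of $G^\sharp$ in $t$ therefore satisfy
$$
|G^\sharp_j(z)|\leq\min\left(\ee^{-2N},\ (C_4N/|j|)^N\right).
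$$

Let $G$ be the sum of the modes $|j|\leq C_4N/\gamma$. For real $t$ and complex $z$, we have $|G-G^\sharp|\leq C\gamma^N$. By Cauchy's and Gronwall's inequalities, the period map of $H_1+G$ is within $\Delta$ of $\Theta$ for $|p|\leq2$. For $|{\rm Im}\,t|\leq\sigma$, with $\sigma=\gamma/C_4$, we have $|G|\leq CN\ee^{-N}\leq\eps$. Our perturbation is
\begin{equation}
V(p,x,t)=-\eps\sin^4(x_1/2)+G(p,x,t).
\end{equation}
It is bounded by $3\eps$ on the complex $\sigma$-neighborhood of $D\times\T^L$. Replacing $\eps$ by $\eps/3$ only changes the constant in Theorem 2.

\subsection{Persistence of the drift under any small control}

Let $B$ be the closed ball of radius $\varrho=q^{-22}$ in the full phase space, centered at the point $(p,x)=z_0$, $E=0$, $t=0$. Let $T=2\pi q^2$. A trajectory of $H$ issued from $B$ crosses $t=0$ within $\Delta$ of $z_0$, so Eq.~(\ref{eq:shadow}) applies to it. It starts with $|A|=o(1)$ and has $p_2=1+o(1)$ at time $T$. In between, $|p|\leq1+o(1)$, and $E=-|p|^2/2+o(1)$ by conservation of $H$. Hence it stays in $|A|<3/2$.

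We use the energy--capacity inequality of Hofer~\cite{hofer}, in the form proved by Lalonde and McDuff for any symplectic manifold (Theorem 1.1 of Ref.~\cite{lmd}). It implies the following. If a smooth compactly supported Hamiltonian $F_t$, $0\leq t\leq T$, satisfies $2T\sup|F|<\pi\varrho^2/2$, then its flow at time $T$ cannot map a symplectically embedded closed ball of radius $\varrho$ to a set disjoint from that ball.

Let $f$ be any smooth function with $\sup|f|<q^{-46}/8$. We multiply $H$ and $f$ by a cut-off in $A$, equal to $1$ for $|A|\leq3/2$ and supported in $|A|<2$. Denote the resulting flows by $\varphi_H^t$ and $\varphi_{H+f}^t$. The isotopy $(\varphi_H^t)^{-1}\circ\varphi_{H+f}^t$ is generated by $f\circ\varphi_H^t$, and $2T\sup|f|<\pi\varrho^2/2$. So there is $z\in B$ such that
$$
\varphi_{H+f}^T(z)\in\varphi_H^T(B)\subset\{|A|>3/4\}.
$$
Until it first reaches $|A|=3/4$, the trajectory of $z$ is not affected by the cut-off. Since $q\leq2\ee^{3C_3n}$, Theorem 2 follows. \hfill$\Box$

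\medskip
{\em Remark:} The same argument shows that quasi-convexity cannot simply be dropped from Theorem 1. Take
$$
H=\tfrac12(A_1^2-A_2^2)+A_3+\dots+A_L+\eps\sin(\theta_1-\theta_2).
$$
The pairs $(A_1,\vartheta)$ and $(I,\theta_2)$, with $\vartheta=\theta_1-\theta_2$ and $I=A_1+A_2$, are canonical. One has $\dot I=0$, $\dot\vartheta=I$ and $\dot A_1=-\eps\cos\vartheta$. Consider the set where $|I|\leq c\eps$ and all the other coordinates are at most $c$ in modulus, for a small constant $c$. It contains a symplectic ball of radius $c'\sqrt\eps$, and on all of it $A_1$ drifts by almost $1$ in time $1/\eps$. Hence no control with $\sup|f|\leq c''\eps^2$ can stop this drift.

\end{document}
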